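# Optimal Reeb edit sequences: exact values, intrinsic metrics, and Reeb spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Landi and Mémoli proved that the Reeb graph edit distance equals the universal distance, the largest stable distance. Both are infima over infinite families. We strengthen their theorem in three ways.

- Both infima are attained by objects of polynomial size. Their value is a difference or half a difference of critical values, and the decision problem is NP-complete.
- The edit distance is exactly the intrinsic metric of each of the interleaving, functional distortion, functional contortion and bottleneck distances.
- Universality of the edit distance holds for Reeb spaces of PL maps to $\mathbb R^n$, for every $n$.

## 1. Introduction

### Definitions

Polyhedra are compact, connected and nonempty. A map is *monotone* if it is a continuous surjection with connected fibres. All norms are supremum norms.

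An *$n$-Reeb space* is a polyhedron $F$ with a PL map $f:F\to\mathbb R^n$ that has finite fibres, so $\dim F\le n$. A *Reeb graph* is a 1-Reeb space. Isomorphisms are value-preserving homeomorphisms.

A *span* between $(F,f)$ and $(G,g)$ is a polyhedron $X$ with monotone PL maps $p:X\to F$ and $q:X\to G$. Its cost is $\|fp-gq\|$. The *universal distance* $d_U(F,G)$ is the infimum of these costs. A pseudometric $d$ is *stable* if $d\le d_U$.

An *edit step* is a span with $\dim X\le n$. An *edit sequence* is a chain of steps
$$F=F_0\leftarrow X_1\to F_1\leftarrow\cdots\leftarrow X_r\to F_r=G.$$
Its *total cost* is the sum of the costs of its steps. Each point of the limit of this diagram determines $r+1$ values in $\mathbb R^n$. The *spread* is the largest diameter of such a set of values.

Let $d_E$ and $d_\Sigma$ be the infima of the spread and of the total cost. The limit is itself a span, because monotone PL maps are closed under pullback and composition [BLM, §2]. Hence
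$$d_U\le d_E\le d_\Sigma .\tag{1}$$
For $n=1$, $d_U$ and $d_E$ are the distances $\delta_{PL}$ and $\delta_{eGraph}$ of [BLM].

A point of a Reeb graph is *regular* if exactly one direction from it leads up and exactly one leads down. The other points are the *vertices*. Their values form the set $C_F$ of *critical values*. The function is injective on each edge, and parallel edges are allowed.

### Previous results

**Universality.** Bauer, Landi and Mémoli [BLM] proved $d_E=d_U$ for Reeb graphs. Their argument also bounds the total cost.

**Comparison with other distances.** Bauer, Bjerkevik and Fluhr [BBF] proved that the interleaving, functional distortion and functional contortion distances satisfy
$$d_I\le d_{FD}\le d_{FC}\le d_U\le 5d_I.\tag{2}$$
They also proved $d_U\le3d_{FD}$ and $d_U\le 3d_{FC}$, and that the constants 5, 3, 3 are optimal. For contour trees they showed $d_{FC}=d_U$. They define $d_U$ using arbitrary topological spaces. Theorem A(2) shows that this gives the same number.

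**Intrinsic metrics.** Write $\hat d$ for the infimum of the $d$-lengths of continuous paths. Carrière and Oudot [CO] proved $\hat d_{FD}/22\le\hat d_B\le2\hat d_{FD}$, where $d_B$ is the bottleneck distance. They left open whether the known distances are intrinsic.

**Merge trees.** Exact results are known in this special case, where $d_I=d_U$ [BBF].

- The distance lies in an explicit finite set [AFNSW] and is NP-hard to compute [AFNSW, TW].
- Geodesics exist [GMOTWW, BG], with sharp leaf bounds [PGPR].
- Bottleneck and interleaving lengths of paths agree [BG].

**Surfaces.** For functions on a fixed surface, a different edit distance equals the natural pseudodistance [DL]. The latter is a difference of critical values divided by 1, 2 or 3 [DF].

### New results

**Theorem A.** Let $F,G$ be Reeb graphs with $N$ vertices and edges in total, and let $k=|C_F|+|C_G|$.

1. $d_U(F,G)$ belongs to
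$$\Lambda=\Big\{|a-b|,\ \tfrac12|a-a'|,\ \tfrac12|b-b'|\ :\ a,a'\in C_F,\ b,b'\in C_G\Big\}.$$
2. $d_U(F,G)$ is attained by a polyhedron $Z\subseteq F\times G$ with $O(N^2k^2)$ cells. Allowing arbitrary topological spaces $X$, with quotient maps that have connected fibres, does not lower the infimum.
3. There is an edit sequence with $O(k^4)$ steps whose total cost and spread both equal $d_U(F,G)$. There is also a $d_U$-geodesic from $F$ to $G$.
4. For rational input, deciding whether $d_U(F,G)\le\delta$ is NP-complete.

In part 4, the new statement is membership in NP. Both kinds of value in part 1 occur. Two one-point graphs give a difference, and the circle and segment of [BLM] give a half-difference.

**Theorem B.** Every $d_U$-continuous path of Reeb graphs has the same length for $d_B$, $d_I$, $d_{FD}$, $d_{FC}$ and $d_U$. Consequently
$$\hat d_B=\hat d_I=\hat d_{FD}=\hat d_{FC}=d_U=d_E,$$
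and these infima are attained. The edit distance is the smallest length metric that dominates $d_I$, and it is the only stable one.

By (2), continuity means the same for $d_I,d_{FD},d_{FC}$ and $d_U$. As in [CO], this notion of continuity is also used to define $\hat d_B$. Our convention for $d_B$ is stated in §4.

**Theorem C.** For every $n\ge1$, we have $d_\Sigma=d_E=d_U$ on $n$-Reeb spaces.

The main theorem of [BLM] is the case $n=1$ of Theorem C. As I recall, the published version of [BLM] lists as open the existence of minimizers, a finite set of possible values, the complexity, the agreement of the PL and topological definitions, and the extension to Reeb spaces. Theorems A and C answer these questions, the last for the supremum norm on $\mathbb R^n$.

## 2. From spans to edit sequences

For $h:X\to\mathbb R^m$, let $R(X,h)$ be the quotient space of components of fibres of $h$, with its induced map to $\mathbb R^m$. We use two elementary facts.

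**Connected preimages.** A quotient map with connected fibres and connected target has connected domain. A quotient map remains one when restricted over an open set, and a closed surjection remains one over any set. So a quotient map with connected fibres pulls back connected open sets to connected sets. A monotone map of compact Hausdorff spaces pulls back all connected sets to connected sets. For such a monotone map $r:X\to Y$, it follows that
$$R(X,hr)\cong R(Y,h).\tag{3}$$

**Maps are automatically PL.** Let $(F,f)$ be a Reeb space and $X$ a polyhedron. If $p:X\to F$ is continuous and $fp$ is PL, then $p$ is PL.

To see this, make $f$ simplicial onto a complex $L$. Triangulate $X$ so that $fp$ maps each open simplex affinely into an open simplex of $L$. By connectedness, $p$ maps each simplex into a simplex of $F$, and there $f$ is an affine embedding.

A *convex complex* is a finite connected cell complex whose closed cells are embedded convex polytopes, glued affinely along faces. Two cells meet in a union of common faces. Barycentric subdivision makes it a polyhedron. A *box* is a product of closed intervals, possibly degenerate.

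**Lemma 1.** Let $Y$ be a convex complex. Let $u:Y\to\mathbb R^m$ be continuous, with $\sigma\cap u^{-1}(s)$ connected or empty for every cell $\sigma$ and every $s$. Then $R(Y,u)$ is the quotient of $\bigsqcup_\sigma\{\sigma\}\times u(\sigma)$ by the relation generated by
$$(\sigma,s)\sim(\tau,s)\qquad(\sigma\subseteq\tau,\ s\in u(\sigma)).$$
In particular, it depends only on the sets $u(\sigma)$. If these are all subcomplexes of a polytopal complex $L$, then $R(Y,u)$ is a convex complex whose cells map isomorphically onto cells of $L$.

*Proof.* Both spaces are quotients of $\bigsqcup_\sigma\sigma$. The fibre $u^{-1}(s)$ is the finite union of the closed connected sets $\sigma\cap u^{-1}(s)$. Two nonempty such sets lie in the same component exactly when a chain of face inclusions, among cells meeting the fibre, joins them. So the two quotients make the same identifications.

Under the last hypothesis, the relation on $\{\sigma:s\in u(\sigma)\}$ depends only on the open cell of $L$ containing $s$. Each class contributes one copy of that cell. The closure of this copy maps bijectively to the closed cell of $L$. ∎

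If $u$ is PL, choose a triangulation on which it is affine and a complex $L$ containing all the $u(\sigma)$ as subcomplexes. The lemma shows that $R(Y,u)$ is an $m$-Reeb space.

The next lemma adapts the straight-line homotopy argument of [BLM].

**Lemma 2.** Let $f,g:Y\to\mathbb R^n$ be affine on the cells of a convex complex, and put $h_t=(1-t)f+tg$. Suppose $h_t(\sigma)$ is a box for every cell $\sigma$ and every $t\in[0,1]$; this is automatic for $n=1$. Suppose $(f,g)$ takes $M$ distinct values on the vertices.

Then there is an edit sequence from $R(Y,f)$ to $R(Y,g)$ with at most $1+n\binom M2$ steps and total cost at most $\|f-g\|$.

*Proof.* For each coordinate $i$, consider the affine functions $t\mapsto h_t^i(v)$, where $v$ is a vertex. Cut $[0,1]$ wherever two distinct such functions for the same $i$ agree. This gives at most $1+n\binom M2$ pieces.

Fix a piece $[t_0,t_1]$ with midpoint $\rho$. For $t\in[t_0,t_1]$, the rule $h^i_\rho(v)\mapsto h^i_t(v)$ is well defined and nondecreasing. It is strictly increasing when $t_0<t<t_1$. Extend it to $\chi^i_t:\mathbb R\to\mathbb R$ by linear interpolation, with slope 1 on the two unbounded intervals. Put $\chi_t=\prod_i\chi_t^i$. Comparing values at the breakpoints gives
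$$\|\chi_t-\chi_{t'}\|\le|t-t'|\,\|f-g\|.\tag{4}$$

Both $\chi_th_\rho(\sigma)$ and $h_t(\sigma)$ equal the box
$$\prod_i\big[\min_{v\in\sigma}h^i_t(v),\ \max_{v\in\sigma}h^i_t(v)\big].$$
The fibres of $\chi_t$ are boxes, so the fibres of $\chi_th_\rho$ on each cell are convex. Write $(X,\bar h)=R(Y,h_\rho)$. Lemma 1 and (3) give
$$R(Y,h_t)\cong R(Y,\chi_th_\rho)\cong R(X,\chi_t\bar h).\tag{5}$$

Since $\dim X\le n$, we obtain an edit step $R(Y,h_{t_0})\leftarrow X\to R(Y,h_{t_1})$. By (4), its cost is at most $(t_1-t_0)\|f-g\|$. Summing over the pieces proves the lemma. ∎

## 3. Optimal couplings: proof of Theorem A

Fix Reeb graphs $(F,f)$ and $(G,g)$. As in the free-space diagram for the Fréchet distance [AG], put
$$B_\delta=\{(x,y)\in F\times G:|f(x)-g(y)|\le\delta\}.$$
For a relation $Z\subseteq F\times G$, write $Z(U)\subseteq G$ and $Z^{-1}(V)\subseteq F$ for images and preimages. The sets $Z(x)$ and $Z^{-1}(y)$ are its *slices*. Its *cost* is the supremum of $|f(x)-g(y)|$ over $Z$.

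A *coupling* is a closed relation whose slices are all nonempty and connected. Its projections are monotone. So $Z(U)$ and $Z^{-1}(V)$ are connected whenever $U$ and $V$ are. A polyhedral coupling is a span.

A *precoupling* is a relation for which $Z(U)$ and $Z^{-1}(V)$ are nonempty and connected for all nonempty connected open $U,V$. Every coupling is a precoupling.

### 3.1 A cheapest coupling exists

**Lemma 3.** If the closures of precouplings $Z_j$ converge to $Z$ in the Hausdorff metric, then $Z$ is a coupling. In particular, the closure of a precoupling is a coupling.

*Proof.* Each $Z_j$ has dense projections, so $Z$ projects onto both $F$ and $G$.

Suppose $Z(x)\subseteq V_1\cup V_2$, where $V_1,V_2$ are disjoint open sets that both meet $Z(x)$. By compactness and local connectedness, $x$ has a connected open neighbourhood $U$ with $Z(\overline U)\subseteq V_1\cup V_2$.

For large $j$, the relation $Z_j$ misses the compact set $\overline U\times(G\setminus(V_1\cup V_2))$. It also meets both open sets $U\times V_1$ and $U\times V_2$. Then $Z_j(U)$ is disconnected, a contradiction. The other slices are treated symmetrically. ∎

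The product $F\times G$ is a coupling, and its nonempty closed subsets form a compact space on which cost is continuous. By Lemma 3, there is a coupling of minimum cost. Call that cost $\delta_0$.

Now let $X$ be any topological space with quotient maps $p,q$ onto $F,G$ that have connected fibres. The relation $(p,q)(X)$ is a precoupling, since the image of $U$ under it is $q(p^{-1}U)$, and symmetrically. Its closure is a coupling of cost $\|fp-gq\|$. Writing $d_{\rm top}$ for the infimum over all such $X$, we get
$$\delta_0\le d_{\rm top}(F,G)\le d_U(F,G).\tag{6}$$

### 3.2 Making a coupling polyhedral

**Lemma 4.** Let $K\subseteq G$ be connected, and let $J$ be an interval containing the value of every vertex of $G$ that lies in $K$. Then $K\cap g^{-1}(J)$ is connected or empty.

*Proof.* A connected subset of a finite graph is arcwise connected. Join two points of $K\cap g^{-1}(J)$ by an arc in $K$. The extrema of $g$ on this arc occur at its ends or at vertices. So the arc lies in $g^{-1}(J)$. ∎

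Given $\delta\ge0$, put
$$A_F=C_F\cup(C_G\pm\delta),\qquad A_G=C_G\cup(C_F\pm\delta).$$
Subdivide $F$ at all points with value in $A_F$, and $G$ at all points with value in $A_G$. An *open cell* is a point or an open edge of this subdivision. A vertex of $F$ or $G$ still means an original vertex.

For a set $S$ of products $c=\sigma\times\tau$ of open cells, define
$$Z_S=\bigcup_{c\in S}\overline c\cap B_\delta .$$

**Lemma 5.** If there is a coupling $Z\subseteq B_\delta$, then some $Z_S$ is a coupling.

*Proof.* Let $S$ consist of the products of open cells that meet $Z$, and let $H$ be their union. For $x$ in the open cell $\sigma$, the slice $H(x)$ is the union of the open cells meeting the connected set $Z(\sigma)$. So $H(x)$ is connected.

Suppose a vertex $w$ of $G$ lies in $H(x)$. Then $(x',w)\in Z$ for some $x'\in\sigma$, so $f(\sigma)$ meets $[g(w)-\delta,g(w)+\delta]$. The ends of this interval lie in $A_F$, so the interval contains $f(\sigma)$. Thus $|g(w)-f(x)|\le\delta$.

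Put $H'=H\cap B_\delta$, which contains $Z$. By Lemma 4, each slice $H'(x)$ is connected. For nonempty connected $U$, the set $H'(U)$ is a union of connected slices, each meeting the connected subset $Z(U)$. So $H'(U)$ is connected. By symmetry, $H'$ is a precoupling, and its closure is a coupling.

For $c\in S$, the set $\overline c\cap B_\delta$ is convex and contains a point of the relative interior $c$. It is therefore the closure of $c\cap B_\delta$. Hence $\overline{H'}=Z_S$. ∎

Cutting the product cells along $g-f=\pm\delta$ makes this $Z_S$ a convex complex with $O(N^2k^2)$ cells. The map $(f,g)$ sends each cell isomorphically onto a face of the planar arrangement of the $O(k)$ lines
$$s=a\ \ (a\in A_F),\qquad t=b\ \ (b\in A_G),\qquad t-s=\pm\delta.$$
So $(f,g)$ takes only $O(k^2)$ values on the vertices of $Z_S$.

**Proof of A(2).** Apply Lemma 5 with $\delta=\delta_0$. It gives a span of cost at most $\delta_0$. So equality holds throughout (6). ∎

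**Proof of A(3).** Apply Lemma 2 to this span, with $M=O(k^2)$. The resulting sequence has $O(k^4)$ steps and total cost at most $d_U(F,G)$. By (1), its spread and total cost both equal $d_U(F,G)$.

The path $\gamma(t)=R(Z_S,h_t)$ satisfies $d_U(\gamma(t),\gamma(t'))\le|t-t'|\,d_U(F,G)$. The triangle inequality forces equality, so $\gamma$ is a geodesic. ∎

A coupling of cost zero has one-point slices, so it is the graph of an isomorphism. Thus $d_U$ is a metric on isomorphism classes.

### 3.3 Only the vertices matter

**Lemma 6.** Let $Z$ be a coupling and $\delta\ge0$. Suppose every $(x,y)\in Z$ in which $x$ or $y$ is a vertex lies in $B_\delta$. Then there is a coupling of cost at most $\delta$.

*Proof.* We enlarge $Z$ by triangles and then intersect with $B_\delta$.

Let $z=(x,y)\in Z$ satisfy $g(y)-f(x)>\delta$. Then $x$ and $y$ are interior points of edges $e$ and $e'$. Identify the points of these two edges with their values. Let $v$ be the lower end of $e$ and $w$ the upper end of $e'$. We claim:

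- (a) $[x,y-\delta]\subseteq e$, and $Z(s)$ meets $[y,w]$ for every $s\in[x,y-\delta]$.
- (b) $[x+\delta,y]\subseteq e'$, and $Z^{-1}(t)$ meets $[v,x]$ for every $t\in[x+\delta,y]$.

For (a), the set $K=Z^{-1}([y,w])$ is connected and contains $x$. By hypothesis, every vertex in $K$ has value at least $y-\delta$. The same holds for every point of the nonempty set $Z^{-1}(w)\subseteq K$. Follow an arc in $K$ from $x$ to such a point, and stop when it first reaches the value $y-\delta$. Before then it meets no vertex. So this part of the arc is the segment $[x,y-\delta]$ of $e$, which proves (a).

For (b), apply the same argument to $Z([v,x])$. Its vertices, and the points of $Z(v)$, have value at most $x+\delta$.

Define the triangle
$$T_z=\{(s,t)\in e\times e':s\ge x,\ t\le y,\ t-s\ge\delta\}.$$
By (a) and (b), $T_z\setminus B_\delta$ lies in the interior of $e\times e'$. When $f(x)-g(y)>\delta$, define $T_z$ with the roles of $F$ and $G$ exchanged. Put
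$$\widetilde Z=Z\cup\bigcup_{z\in Z\setminus B_\delta}T_z.$$

*The set $\widetilde Z$ is closed.* Suppose points $p_j\in T_{z_j}$ converge to $p$. Pass to a subsequence on which the rectangle $e\times e'$ and the sign of $g-f$ are fixed, and $z_j\to z\in Z$. If $z\notin B_\delta$, then $p\in T_z$. Otherwise the triangles shrink to $z$, and $p=z$.

*Its slices are connected.* By symmetry, consider $(s,t)\in T_z$ for a triangle as displayed. By (a), there is $z'=(s,t')\in Z$ with $t'\in[y,w]$, so $t'\ge t$. If $t'>t$, then $t'-s>\delta$ and $\{s\}\times[t,t']\subseteq T_{z'}$. In either case, $t$ is joined inside $\widetilde Z(s)$ to the connected set $Z(s)$. Using (b) in the same way, $s$ is joined inside $\widetilde Z^{-1}(t)$ to $Z^{-1}(t)$.

*The set $\widetilde Z\cap B_\delta$ is a coupling.* Its slices are nonempty because $T_z\cap B_\delta$ contains $(x,x+\delta)$ and $(y-\delta,y)$. Every pair in $\widetilde Z$ with a vertex coordinate lies in $B_\delta$. So the slices are connected by Lemma 4. ∎

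**Proof of A(1).** Suppose $\delta=\delta_0\notin\Lambda$. Then $\delta>0$, and the numbers
$$b\ \ (b\in C_G),\qquad a+\delta,\ \ a-\delta\ \ (a\in C_F)$$
are pairwise distinct. So for $\delta'\in(0,\delta)$ close to $\delta$, there is an increasing homeomorphism $\beta$ of $\mathbb R$ that fixes $C_G$ and satisfies $\beta(a\pm\delta)=a\pm\delta'$ for all $a\in C_F$. Likewise, there is an $\alpha$ that fixes $C_F$ and satisfies $\alpha(b\pm\delta)=b\pm\delta'$ for all $b\in C_G$.

Acting on the values along each edge, $\alpha$ and $\beta$ induce homeomorphisms of $F$ and $G$ that fix all vertices. Apply $\alpha\times\beta$ to a coupling of cost $\delta$. The result is a coupling in which every pair with a vertex coordinate lies in $B_{\delta'}$. Lemma 6 then gives a coupling of cost at most $\delta'<\delta_0$, a contradiction. ∎

### 3.4 Complexity

**Proof of A(4).** By A(2) and Lemma 5, $d_U(F,G)\le\delta$ holds exactly when some $Z_S$ is a coupling. The set $S$ is a certificate of polynomial size.

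To verify it, construct the cells of $Z_S$. Their vertices have rational coordinates of polynomial bit length. Subdivide $F$ at the projections of these vertices. As $x$ ranges over an open cell of this subdivision, the set of closed cells of $Z_S$ meeting $\{x\}\times G$ is constant. The slice $Z_S(x)$ is nonempty and connected exactly when this set is nonempty and connected under face inclusion. Check this for each open cell, and do the same for $G$. This takes polynomial time, so the problem is in NP.

For completeness we prove hardness, by a version of the reduction in [AFNSW]. Take positive integers $a_1,\dots,a_r$, written in unary, with sum $mb$. It is NP-hard to decide whether they split into $m$ groups of sum $b$, since this includes 3-Partition [GJ]. Build two trees.

- $F$ has a root at height 2, joined to $r$ nodes at height 0. The $i$th node is joined to $a_i$ leaves at height $-6$.
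- $G$ has a root at height 3, joined to $m$ nodes at height 1. Each node is joined to $b$ leaves at height $-6$.

Given a splitting, form the tree whose four layers are the root, the groups, the items and the leaves. Giving the layers the heights $(2,2,0,-6)$ yields the Reeb graph $F$. The heights $(3,1,1,-6)$ yield $G$. Hence $d_U(F,G)\le1$.

Conversely, let $Z$ be a coupling of cost less than 3. For a leaf $\ell$ of $F$ at height $-6$, the slice $Z(\ell)$ lies in one component $P$ of $\{g<-3\}$. The set $Z^{-1}(P)$ is connected and lies in $\{f<0\}$, so it contains no other leaf. Thus $\ell\mapsto P$ is injective, and it is bijective by counting.

Each component of $\{f\le0\}$ has its image in a single component of $\{g<3\}$. Each of the latter contains exactly $b$ of the sets $P$. This gives a splitting. ∎

## 4. Lengths of paths: proof of Theorem B

### 4.1 The distances

For an open interval $I=(s,t)$, put $I^\varepsilon=(s-\varepsilon,t+\varepsilon)$. Let $\mathcal F(I)=\pi_0f^{-1}(I)$ and $\mathcal G(I)=\pi_0g^{-1}(I)$. An *$\varepsilon$-interleaving* consists of natural maps
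$$\varphi_I:\mathcal F(I)\to\mathcal G(I^\varepsilon),\qquad\psi_I:\mathcal G(I)\to\mathcal F(I^\varepsilon),$$
whose two composites are induced by $I\subseteq I^{2\varepsilon}$. The infimum of such $\varepsilon$ is $d_I$ [dSMP]. About $d_{FD}$ and $d_{FC}$ we use only (2).

The distance $d_B$ is the bottleneck distance between extended persistence diagrams. Matchings respect the types $\mathrm{Ord}_0,\mathrm{Rel}_1,\mathrm{Ext}_0,\mathrm{Ext}_1$. We require the unique $\mathrm{Ext}_0$ points, $(\min f,\max f)$ and $(\min g,\max g)$, to be matched to each other. Without this requirement all one-point graphs are at distance zero, and our proof of equality of lengths still applies to paths that avoid such graphs.

We first check that $d_B\le d_U$. The bound $d_B\le3d_{FD}$ of [BGW], as stated in [CO], gives $d_B\le3d_U$. Our convention does not affect this, since matching the $\mathrm{Ext}_0$ points costs at most $d_U$.

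Now take the geodesic $\gamma$ from A(3). In the interior of one piece from Lemma 2, each $\chi_t$ is an increasing homeomorphism. By (5), the diagram of $\gamma(t)$ is the image of one fixed diagram under $\chi_t\times\chi_t$. So (4) gives
$$d_B(\gamma(t),\gamma(t'))\le|t-t'|\,d_U(F,G).$$
The bound $d_B\le3d_U$ extends this to the ends of the piece. Summing over the pieces gives $d_B\le d_U$.

### 4.2 The distances agree on countably many sets

Let $F$ have critical values $a=(a_1<\dots<a_m)$. Put $\operatorname{gap}(a)=\min_i(a_{i+1}-a_i)$, which is $\infty$ if $m=1$.

For $b=(b_1<\dots<b_m)$, let $F[b]=(F,\theta f)$. Here $\theta$ interpolates $a_i\mapsto b_i$ linearly and has slope 1 outside $[a_1,a_m]$.

**Lemma 7.** If $\eta=\|a-b\|\le\operatorname{gap}(a)/10$, then all five distances between $F$ and $F[b]$ equal $\eta$.

*Proof.* Clearly $d_U(F,F[b])\le\eta$. It suffices to prove $d_I\ge\eta$ and $d_B\ge\eta$ when $\eta>0$. Choose $j$ with $|a_j-b_j|=\eta$.

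*Interleaving distance.* The interval $W=(a_j-6\eta,a_j+6\eta)$ contains no $a_i$ or $b_i$ with $i\ne j$. Let $V=f^{-1}(a_j)$. Let $E^-$ and $E^+$ be the sets of downward and upward directions at points of $V$.

For an open interval $I\subseteq W$, the set $\pi_0f^{-1}(I)$ is $E^-$, $V$ or $E^+$, according as $I$ lies below, contains, or lies above $a_j$. Inclusions induce identities or the attaching maps $E^\pm\to V$. The same description holds for $F[b]$, with $b_j$ in place of $a_j$.

Suppose there is an $\varepsilon$-interleaving with $\varepsilon<\eta$. Write $\{a_j,b_j\}=\{p,q\}$ with $p<q$. Let $\mathcal F$ and $\mathcal G$ be the functors of the graphs with critical value $p$ and $q$, respectively. Choose $t$ with $p<t<q-\varepsilon$, and put
$$I_1=(p-3\eta,\,t),\qquad I_2=(p-3\eta,\,q+2\eta).$$
For $J\in\{I_1,I_2\}$, both of the following composites are bijections:
$$\mathcal F(J)\xrightarrow{\varphi_J}\mathcal G(J^\varepsilon)\to\mathcal F(J^{2\varepsilon}),\qquad
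\mathcal G(J^{-\varepsilon})\to\mathcal F(J)\xrightarrow{\varphi_J}\mathcal G(J^\varepsilon).$$
The first is a bijection because $p\in J$ and $J^{2\varepsilon}\subseteq W$. The second is one because $I_1^{\pm\varepsilon}$ are both nonempty and lie below $q$, while $I_2^{\pm\varepsilon}$ both contain $q$.

Thus $\varphi_{I_1}$ and $\varphi_{I_2}$ are bijective. The map $\mathcal F(I_1)\to\mathcal F(I_2)$ is also bijective. By naturality, so is $\mathcal G(I_1^\varepsilon)\to\mathcal G(I_2^\varepsilon)$, which is the attaching map $E^-\to V$.

Negating both functions shows that $E^+\to V$ is bijective too. Then every point of $V$ is regular, contradicting $a_j\in C_F$.

*Bottleneck distance.* Sublevel homology changes at a value exactly when some point at that level has a number of downward directions other than one. The relative part of the extended filtration detects upward directions in the same way. So the coordinates occurring in the diagram are exactly the critical values.

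Only the $\mathrm{Ext}_0$ point can lie on the diagonal. Indeed, a diagonal $\mathrm{Ext}_1$ point would give a nonzero cycle supported in a single level set, which is finite.

Take a point of the diagram of $F$ with a coordinate $a_j$. Every $b_i$ is at distance at least $\eta$ from $a_j$, so matching this point costs at least $\eta$. Leaving it unmatched is either forbidden or costs at least $\operatorname{gap}(a)/2\ge\eta$. ∎

**Corollary 8.** The space of Reeb graphs is a countable union of sets on each of which the five distances coincide.

*Proof.* Up to isomorphism, there are countably many Reeb graphs $T$ with critical values $1,\dots,m$ for some $m$. Every Reeb graph is isomorphic to some $T[a]$. For each $T$ and each increasing rational vector $c$ of length $m$, take the set
$$\{T[a]:\|a-c\|\le\operatorname{gap}(c)/40\}.$$
These sets cover the space. Two members $T[a],T[b]$ of one set satisfy $\|a-b\|\le\operatorname{gap}(c)/20\le\operatorname{gap}(a)/10$, so Lemma 7 applies. ∎

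### 4.3 From countable agreement to equal lengths

The sets in Corollary 8 are not open, and a path may pass between them infinitely often. The next lemma handles this.

**Lemma 9.** Let $(M,D)$ be a metric space and $d\le D$ a pseudometric. Suppose $M$ is a countable union of sets $A_i$, with $d=D$ on each $A_i\times A_i$. Then every $D$-continuous path $\gamma:[0,1]\to M$ has equal lengths $L_d(\gamma)=L_D(\gamma)$.

*Proof.* Clearly $L_d\le L_D$. Length is additive over subpaths, so it suffices to show that every such path satisfies
$$\ell:=D(\gamma(0),\gamma(1))\le L_d(\gamma).$$
We may assume $\ell>0$ and $L_d(\gamma)<\infty$.

For $r\in[0,\ell]$, let $\tau(r)$ be the first time $t$ at which $D(\gamma(0),\gamma(t))=r$. By the intermediate value theorem, $\tau$ is well defined and increasing. So $\lambda(r)=L_d(\gamma|_{[0,\tau(r)]})$ is nondecreasing.

Put $E_i=\{r:\gamma(\tau(r))\in A_i\}$. For $r<r'$ in the same $E_i$,
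$$\lambda(r')-\lambda(r)\ \ge\ d\big(\gamma\tau(r),\gamma\tau(r')\big)=D\big(\gamma\tau(r),\gamma\tau(r')\big)\ \ge\ r'-r.$$

A subset of $\mathbb R$ has only countably many isolated points. So all but countably many $r\in[0,\ell]$ are non-isolated points of some $E_i$. At such a point, $\lambda'(r)\ge1$ whenever the derivative exists. By Lebesgue's theorem on monotone functions, it exists almost everywhere, and
$$L_d(\gamma)\ge\lambda(\ell)-\lambda(0)\ge\int_0^\ell\lambda'(r)\,dr\ge\ell.\qquad∎$$

**Proof of Theorem B.** Corollary 8 and Lemma 9, with $D=d_U$, give equality of lengths. Every path from $F$ to $G$ has $d_U$-length at least $d_U(F,G)$, and the geodesic from A(3) attains this value. So all four intrinsic metrics equal $d_U=d_E$.

Finally, let $D\ge d_I$ be a length metric. By (2), a $D$-continuous path is $d_U$-continuous. Its lengths satisfy $L_D\ge L_{d_I}=L_{d_U}$. Hence $D\ge d_U$, with equality if $D$ is stable. ∎

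By the tightness results of [BBF], each of $d_I,d_{FD},d_{FC}$ differs from $d_U$. So none of them is a length metric.

## 5. Reeb spaces: proof of Theorem C

For $n\ge2$, the coordinatewise order of the vertex values no longer determines the Reeb space of a simplexwise affine map. This is why Lemma 2 has a box hypothesis. We show that the hypothesis can be arranged at arbitrarily small cost.

**Lemma 10.** Let $u:X\to\mathbb R^m$ be a PL map on a polyhedron, and let $\varepsilon>0$. There is a product $\chi=\chi^1\times\dots\times\chi^m$ of nondecreasing PL functions, defined on a box containing $u(X)$, such that:

- $\|\chi-\mathrm{id}\|\le\varepsilon$;
- $R(X,\chi u)$ is a convex complex whose cells map isomorphically onto boxes.

*Proof.* Triangulate $X$ so that $u$ is affine on simplices. For each coordinate $i$, choose numbers $c^i_0<\dots<c^i_r$ with gaps less than $\varepsilon$ and with $u^i(X)\subset(c^i_1,c^i_{r-1})$. Collect all these numbers in a vector $c$.

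A *pattern* $Q$ selects, in each coordinate, either one index $j$ or two consecutive indices $j,j+1$. It defines a box $Q(c)$, whose $i$th factor is $\{c^i_j\}$ or $[c^i_j,c^i_{j+1}]$ accordingly.

For a simplex $\sigma$ and a pattern $Q$, the condition $u(\sigma)\cap Q(c)\ne\emptyset$ is closed in $c$. The boundary of a closed set is nowhere dense, and there are finitely many pairs $(\sigma,Q)$. Perturb $c$ to avoid all these boundaries. Then there is $\eta>0$, smaller than half of every gap, such that

$(*)$ whether $u(\sigma)$ meets $Q(c')$ does not depend on $c'$, as long as $\|c'-c\|\le\eta$.

Let $\mu^i_j$ be the midpoint of $[c^i_j,c^i_{j+1}]$. Define $\chi^i$ on $[c_0^i+\eta,c_r^i-\eta]$ to equal $\mu^i_j$ on each interval $[c^i_j+\eta,c^i_{j+1}-\eta]$, and to be affine between these intervals. Then $\|\chi-\mathrm{id}\|\le\varepsilon$.

Let $L$ be the grid of boxes with coordinates $\mu^i_j$, and let $z$ be a point of $L$.

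- If $z^i=\mu^i_j$, its preimage under $\chi^i$ is $[c^i_j+\eta,c^i_{j+1}-\eta]$.
- If $\mu^i_{j-1}<z^i<\mu^i_j$, its preimage is a single point within $\eta$ of $c^i_j$.

Thus $\chi^{-1}(z)=Q(c')$, where $\|c'-c\|\le\eta$ and $Q$ depends only on the open cell of $L$ containing $z$. By $(*)$, the set $\chi u(\sigma)$ is a union of open cells of $L$. It is compact, so it is a subcomplex.

The fibres of $\chi u$ on each simplex are convex. Lemma 1 now gives the result. ∎

**Proof of Theorem C.** By (1), it suffices to prove $d_\Sigma\le d_U$. Take a span $F\xleftarrow{p}X\xrightarrow{q}G$ of cost $\delta$, and let $\varepsilon>0$.

Apply Lemma 10 to $u=(fp,gq):X\to\mathbb R^{2n}$. Write $\chi=\chi'\times\chi''$ for the two blocks of $n$ coordinates. Let $Y=R(X,\chi u)$, with induced map $(f',g'):Y\to\mathbb R^n\times\mathbb R^n$. Then $\|f'-g'\|\le\delta+2\varepsilon$.

The map $(f',g')$ sends each cell of $Y$ affinely onto a product $P'\times P''$ of two boxes. So $(1-t)f'+tg'$ sends that cell onto $(1-t)P'+tP''$, which is a box. Lemma 2 gives an edit sequence from $R(Y,f')$ to $R(Y,g')$ of total cost at most $\delta+2\varepsilon$.

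Applying (3) to the monotone maps $X\to Y$ and $p$ gives
$$R(Y,f')\cong R(X,\chi'fp)\cong R(F,\chi'f).$$
Since $\dim F\le n$, the span
$$F\xleftarrow{\ \mathrm{id}\ }F\longrightarrow R(F,\chi'f)$$
is an edit step, and its cost is at most $\varepsilon$. In the same way, one step of cost at most $\varepsilon$ joins $R(Y,g')$ to $G$.

Concatenating gives $d_\Sigma(F,G)\le\delta+4\varepsilon$. Let $\varepsilon\to0$ and take the infimum over spans. ∎
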